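\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HL}{\mathbf{HL}}

\title[Sums of a Prime and a Power of Two]{The Bombieri--Romani Conjecture for Sums of a Prime and a Power of Two}
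\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1934, Romanoff proved that the integers of the form $p+2^k$ have positive lower density. A model of Bombieri, published by Romani, predicts that they have a natural density, now estimated at $0.437$. We prove this prediction, together with the limiting law of the number of representations, assuming the Hardy--Littlewood conjectures with uniformity in the shifts. Under a quantitative form of the same hypothesis we find the secondary term. The proportion of such integers up to $x$ exceeds its limit for all large $x$, by an amount of exact order $\log\log x/\log x$. The proofs combine a random sieve with Fourier analysis in the exponent $k$ and an anti-concentration estimate for the multiplicative order of $2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $r(n)$ be the number of ways to write $n=p+2^k$ with $p$ prime and $k\ge1$. By the prime number theorem, $r(n)$ has mean value $1/\log 2$. Much less is known about its distribution. Put
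\[
N_j(x)=\big|\{n\le x: r(n)=j\}\big|,\qquad R(x)=\big|\{n\le x:r(n)\ge1\}\big|.
\]
Romanoff \cite{Rom} showed that $R(x)\gg x$, while van der Corput \cite{vdC} and Erd\H{o}s \cite{Erd} showed that a positive proportion of the odd integers have no representation. By work of Elsholtz and Schlage-Puchta \cite{ES} and of Chen, Dai and Li \cite{CDL},
\[
0.107<R(x)/x<0.491
\]
for large $x$. It is not known whether $R(x)/x$ converges. The lower bounds come from the first two moments of $r(n)$, and these do not suffice to find the limit. For instance, Johnston and Trudgian \cite{JT} compute that Pintz's second moment method gives only $0.31098$, even with the conjectured constant in the count of prime pairs.

\medskip
Romani \cite{Romani} studied the problem with a probabilistic model suggested by Bombieri. We describe the prediction in our own normalization. Let $P(w)=\prod_{p\le w}p$ and $\Theta_w=\prod_{p\le w}(1-1/p)$. For a residue class $a \bmod P(w)$, put
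\begin{equation}\label{eq:Wa}
W_w(a)=\frac1{\Theta_w}\lim_{L\to\infty}\frac1L\big|\{1\le k\le L:(a-2^k,P(w))=1\}\big|.
\end{equation}
The mean of $r(n)$ on this class is $W_w(a)/\log2$. If $r(n)$ were Poisson distributed on every class, then the integers with $j$ representations would have density
\[
\delta_j(w)=\frac1{P(w)}\sum_{a\bmod P(w)}g_j\Big(\frac{W_w(a)}{\log 2}\Big),\qquad\text{where}\quad g_j(\lambda)=\frac{e^{-\lambda}\lambda^j}{j!}.
\]
For example, $1-\delta_0(2)=0.472\ldots$ and $1-\delta_0(3)=0.459\ldots$. The following facts about these numbers are unconditional.

\begin{prop}\label{prop:model}
For every $j\ge0$ the limit $\delta_j=\lim_{w\to\infty}\delta_j(w)$ exists and is positive, and $\sum_j\delta_j=1$. Moreover,
\[
\delta_j(w)=\delta_j+O_j\Big(\frac{\log w}{\sqrt w}\Big),\qquad\text{and}\qquad \delta_j=\Big(\frac{\log j}{j}\Big)^je^{O(j)}\quad(j\ge2).
\]
\end{prop}

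\begin{conj}[Bombieri--Romani]\label{conj}
We have $R(x)\sim(1-\delta_0)x$ as $x\to\infty$.
\end{conj}

Romani estimated the density at $0.434$. Del Corso, Del Corso, Dvornicich and Romani \cite{DDDR} later derived Bombieri's formulas under heuristic hypotheses and revised the estimate to $0.437$. Our aim is to deduce Conjecture \ref{conj} from a precisely stated form of the Hardy--Littlewood conjectures \cite{HL}, and then to determine how $R(x)/x$ approaches its limit.

\medskip
For a finite set $\cH$ of integers, let $\pi(x;\cH)$ count the positive $n\le x$ such that $n+h$ is prime for all $h\in\cH$, and let
\[
\fS(\cH)=\prod_p\Big(1-\frac{|\cH\bmod p|}{p}\Big)\Big(1-\frac1p\Big)^{-|\cH|}.
\]

\begin{defn}
Put
\[
\varepsilon_m(x)=\max_{\substack{\cH\subset[0,x]\\|\cH|=m}}\frac1{1+\fS(\cH)}\left|\frac{\pi(x;\cH)}{x/\log^mx}-\fS(\cH)\right|.
\]
Hypothesis $\HL$ asserts that $\varepsilon_m(x)\to0$ as $x\to\infty$ for every fixed $m\ge1$. Hypothesis $\HL^*$ asserts that there is a constant $A$ such that $\varepsilon_m(x)\le A^m/\log x$ for all large $x$ and $1\le m\le\log\log x$.
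\end{defn}

\begin{thm}[Limiting distribution]\label{thm:limit}
Assume $\HL$. Then $N_j(x)\sim\delta_jx$ for every fixed $j\ge0$. In particular, Conjecture \ref{conj} holds.
\end{thm}

Our main result gives the next term. For odd $d$, let $\ell(d)$ be the order of $2$ modulo $d$, and define
\[
\cE(V)=C_2\sum_{\substack{d\text{ odd}\\ \ell(d)\le V}}\mu^2(d)\prod_{p\mid d}\frac1{p-2},\qquad C_2=2\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big).
\]
We have $\cE(V)\asymp\log V$ by Lemma \ref{lem:orders} below.

\begin{thm}[Secondary term]\label{thm:second}
Assume $\HL^*$. Then, as $x\to\infty$,
\begin{equation}\label{eq:main}
\frac{R(x)}x=1-\delta_0+\Big(\frac{\delta_1}2+o(1)\Big)\frac{\cE(\log x)}{\log x}.
\end{equation}
In particular, $R(x)-(1-\delta_0)x$ is positive for all large $x$ and has exact order $x\log\log x/\log x$. More generally, with $\delta_{-1}=0$, for every fixed $j\ge0$ we have
\begin{equation}\label{eq:mainj}
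\frac{N_j(x)}x=\delta_j-\frac12\Big((j+1)\delta_{j+1}-2j\delta_j+(j-1)\delta_{j-1}+o(1)\Big)\frac{\cE(\log x)}{\log x}.
\end{equation}
\end{thm}

\begin{rem}
Under $\HL^*$, therefore, $R(x)/x$ has no expansion of the form $c_0+O(1/\log x)$, although the mean of $r(n)$ does. This matters when the density is extrapolated from numerical data.
\end{rem}

\subsection{Discussion of the Main Results}
We comment on the hypotheses and on earlier work.

\medskip
\emph{Strength of the hypotheses:} Both theorems are conditional, and we do not prove unconditionally that the density exists. Hypothesis $\HL^*$ asks only for a logarithmic saving. It follows from the usual strong form
\[
\pi(x;\cH)=\fS(\cH)\int_2^x\prod_{h\in\cH}\frac1{\log(u+h)}\,du+O(x^{1-c}),
\]
for any fixed $c>0$, taken uniformly over $\cH\subset[0,x]$ with $|\cH|\le\log\log x$. We apply the hypotheses only to sets of the form $\{2^{k_1}-2^{k_i}:1\le i\le m\}$.

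\medskip
\emph{Source of the bias:} Suppose that $\ell(d)$ is much smaller than $\log x$. Then the exponents $k$ with $2^k\le x$ cover the classes modulo $\ell(d)$ more evenly than a random sample would. Each such $d$ slightly lowers the variance of $r(n)$, and so makes $r(n)=0$ rarer. The sum $\cE(\log x)$ collects these effects.

\medskip
\emph{Comparison with prior work:} The predicted densities are due to Bombieri, and \cite{DDDR} is the closest predecessor of Theorem \ref{thm:limit}. We know \cite{Romani,DDDR} only through their abstracts and later accounts such as \cite{CDL}, so Theorem \ref{thm:limit} may overlap with their derivation. We know of no earlier result or prediction for the secondary term. Grantham and Granville \cite[Section 11]{GG} use the prime tuples heuristic to compute moments in the related problem of primes $2^k+b$ as $b$ varies.

For primes in short intervals, the conditional Poisson law is due to Gallagher \cite{Gal}. Secondary effects in that setting were found by Montgomery and Soundararajan \cite{MS}, Lemke Oliver and Soundararajan \cite{LOS}, and Freiberg \cite{Fre}. Our problem differs in that the Poisson parameter is itself random, so the variance must be evaluated against a weight depending on this parameter.

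We pass from the primes to a random sieve by the method of Banks, Ford and Tao \cite[Section 8]{BFT}, in the form for exact counts given by Jha \cite[Lemmas 2.4 and 2.5]{Jha}. Lemma \ref{lem:moments} refines the moment arguments of Romanoff and Erd\H{o}s. The proof of Lemma \ref{lem:fourth} is modelled on the basic inequality of Montgomery and Vaughan \cite{MV}.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects elementary tools. In Section \ref{sec:sieve} we study the random sieve and prove Proposition \ref{prop:model}. Section \ref{sec:end1} transfers the results to the primes and proves Theorem \ref{thm:limit}. Theorem \ref{thm:second} is proved in Section \ref{sec:end2}, and Section \ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $p$ denotes a prime, and $\varphi,\mu,\tau,\omega,\Omega,\Lambda$ are the usual arithmetic functions. We write $t=1/\log2$ and $e(\xi)=e^{2\pi i\xi}$. The reduced denominator of $\xi\in\mathbb Q/\Z$ is $q(\xi)$. Implied constants may depend on $j$, except in the estimate for $\delta_j$ as $j\to\infty$.

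We set $\ell(2)=1$, and for any squarefree $d$ we let $\ell(d)$ be the least common multiple of the $\ell(p)$ with $p\mid d$. Then, for all primes $p$ and all $k,k'\ge1$,
\begin{equation}\label{eq:order}
2^k\equiv2^{k'}\pmod p\quad\Longleftrightarrow\quad \ell(p)\mid k-k'.
\end{equation}

For each prime $p$, let $\ba_p$ be a uniformly random residue modulo $p$, chosen independently for different primes. Let $\cF_w$ be the $\sigma$-algebra generated by the $\ba_p$ with $p\le w$.

\subsection{Results from Number Theory and Probability}

\begin{lem}[Primes of small order]\label{lem:orders}
For $V\ge1$, at most $V^2$ primes satisfy $\ell(p)\le V$. For $V\ge2$ we have $\cE(V)\asymp\log V$.
\end{lem}

\begin{proof}
An odd prime with $\ell(p)=h$ divides $2^h-1$, which has at most $h-1$ prime factors. The count is thus at most $1+\sum_{h\le V}(h-1)\le V^2$. By Mertens' theorem,
\[
\cE(V)\le C_2\prod_{p>2,\ \ell(p)\le V}\Big(1+\frac1{p-2}\Big)\ll\log V.
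\]
Since $\ell(d)\le d$, we also have $\cE(V)\ge\sum_{d\le V,\ d\text{ odd}}\mu^2(d)/d\gg\log V$.
\end{proof}

\begin{lem}[Brun's sieve]\label{lem:brun}
Let $U,U'$ be bounded random variables with values in the non-negative integers, and let $0\le j<K$. Then
\[
\big|\P(U=j)-\P(U'=j)\big|\le\sum_{m=1}^K2^m\left|\E\binom Um-\E\binom{U'}m\right|+2^{K+1}\,\E\binom{U'}K.
\]
\end{lem}

\begin{proof}
For $M\ge j$, the sum $\sum_{m=j}^M(-1)^{m-j}\binom mj\binom um$ equals $\one_{u=j}$ if $u\le j$, and equals $(-1)^{M-j}\binom uj\binom{u-j-1}{M-j}$ if $u>j$. So $\one_{u=j}$ lies between the sums with $M=K-1$ and $M=K$, and differs from the former by at most $2^K\binom uK$. Take expectations with $u=U$ and with $u=U'$, and subtract.
\end{proof}

\begin{lem}[Finner's inequality \cite{Fin}]\label{lem:finner}
Let $G_1,\dots,G_m$ be bounded functions of finitely many independent random variables. If each variable occurs in at most two of the $G_i$, then $\E\prod_i|G_i|\le\prod_i(\E|G_i|^2)^{1/2}$.
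\end{lem}

For a large integer $L$, let $F(\xi)=L^{-1}\sum_{k=1}^Le(k\xi)$ if $\xi\notin\Z$, and let $F(\xi)=0$ if $\xi\in\Z$. Put
\[
\beta(q)=\frac L{\varphi(q)}\sum_{\substack{b\bmod q\\(b,q)=1}}|F(b/q)|^2.
\]

\begin{lem}[Averages of the Fej\'er kernel]\label{lem:fejer}
For every $q\ge1$,
\begin{equation}\label{eq:fejer}
\frac1q\sum_{b\bmod q}|F(b/q)|^2\le\frac{\min\{L,q\}}{L^2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:beta}
\beta(q)\le\frac q{\varphi(q)}\min\Big\{1,\frac qL\Big\},\qquad|\beta(q)-1|\le\frac{2L\tau(q)}{\varphi(q)},\qquad\beta(q)\ll\log\log L.
\end{equation}
\end{lem}

\begin{proof}
Let $s$ be the remainder of $L$ on division by $q$. The left side of \eqref{eq:fejer} is
\[
\frac{|\{k,k'\le L:q\mid k-k'\}|}{L^2}-\frac1q=\frac{s(q-s)}{qL^2}.
\]
This gives \eqref{eq:fejer}, and hence the first bound in \eqref{eq:beta}. The second is trivial for $q=1$. For $q\ge2$,
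\[
\beta(q)=1+\frac2{\varphi(q)}\sum_{1\le h<L}\Big(1-\frac hL\Big)c_q(h),
\]
where the Ramanujan sum satisfies $|c_q(h)|\le\sum_{d\mid(q,h)}d$. Summing over $h$ gives the second bound. The third follows from the first if $q\le L^2$, and from the second otherwise.
\end{proof}

\section{Random Sieving}\label{sec:sieve}

We say that an exponent $k\ge1$ \emph{survives to level $w$} if $2^k\not\equiv\ba_p\pmod p$ for all $p\le w$. Let $J_w(k)$ be $\Theta_w^{-1}$ times the indicator of this event. It is periodic in $k$, and we write $W_w$ for its mean value. By the Chinese remainder theorem, $W_w$ is distributed as \eqref{eq:Wa} with $a$ uniform, so that
\[
\delta_j(w)=\E\,g_j(tW_w).
\]
For a tuple $\bk=(k_1,\dots,k_m)$, possibly with repetitions, let $\nu_p(\bk)$ be the number of classes it occupies modulo $\ell(p)$. By \eqref{eq:order},
\begin{equation}\label{eq:Sw}
\fS_w(\bk):=\E\prod_{i=1}^mJ_w(k_i)=\prod_{p\le w}\Big(1-\frac{\nu_p(\bk)}p\Big)\Big(1-\frac1p\Big)^{-m}.
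\end{equation}

\subsection{The Limiting Intensity (Using Romanoff's Method)}

\begin{lem}\label{lem:moments}
There is an absolute constant $C\ge1$ with the following property. For all $w\ge2$, $m\ge1$ and integers $L\ge k_1\ge1$,
\[
\sum_{\substack{k_2,\dots,k_m\le L\\k_1,\dots,k_m\text{ distinct}}}\fS_w(\bk)\le(CL\log3m)^{m-1}.
\]
\end{lem}

\begin{proof}
Append an entry $k$ to a tuple $(k_1,\dots,k_i)$. If $k$ is congruent modulo $\ell(p)$ to an earlier entry, we say that $p$ \emph{detects} $k$. In this case the factor at $p$ in \eqref{eq:Sw} is multiplied by $p/(p-1)$. Otherwise the factor does not increase, because $1-(\nu+1)/p\le(1-\nu/p)(1-1/p)$. If the entries are distinct and at most $L$, only primes with $\ell(p)\le L$ can detect $k$. So it suffices to show, for any $k_1,\dots,k_i$ with $i<m$, that
\begin{equation}\label{eq:step}
\frac1L\sum_{k\le L}\ \prod_{\substack{\ell(p)\le L\\p\text{ detects }k}}\Big(1+\frac1{p-1}\Big)\ll\log3m.
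\end{equation}

Put $M=3m$ and $\sigma=1/\log M<1$. The primes $p\le M$ contribute a factor $O(\log M)$. Expand the product over the remaining primes as a sum over squarefree $d$. The $k$ detected by every $p\mid d$ lie in at most $m^{\omega(d)}$ classes modulo $\ell(d)$. Their proportion in $[1,L]$ is therefore at most
\[
\min\big\{1,m^{\omega(d)}(\ell(d)^{-1}+L^{-1})\big\}\le e^{\omega(d)}\big(\ell(d)^{-\sigma}+L^{-\sigma}\big),
\]
where we used $\min\{1,u\}\le u^\sigma$. For $V\ge1$, split the following product at $p=MV^2$. Mertens' theorem and Lemma \ref{lem:orders} give
\[
G(V):=\prod_{p>M,\ \ell(p)\le V}\Big(1+\frac e{p-1}\Big)\ll\Big(\frac{\log(MV^2)}{\log M}\Big)^e\ll(1+\sigma\log V)^3.
\]
By partial summation, the primes $p>M$ contribute to \eqref{eq:step} a factor of at most
\[
\sigma\int_1^\infty G(V)V^{-1-\sigma}\,dV+G(L)L^{-\sigma}\ll1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
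For each $k$, the sequence $J_w(k)$ is a martingale in $w$ with mean $1$, and hence so is $W_w$. Letting $L\to\infty$ in Lemma \ref{lem:moments}, with $w$ fixed, gives $\E W_w^m\le(C\log3m)^{m-1}$. Thus $W_w$ converges almost surely and in every mean to a limit $W\ge0$, with
\begin{equation}\label{eq:Wmom}
\E W=1,\qquad\E W^m\le(C\log3m)^{m-1}.
\end{equation}
It follows that $\delta_j=\E\,g_j(tW)$. These numbers are positive and sum to $1$.

When $m=2$, the factor at $p$ in \eqref{eq:Sw} is
\begin{equation}\label{eq:pair}
\frac p{p-1}\Big(1-\frac1{p-1}+\frac{\one_{\ell(p)\mid k_1-k_2}}{p-1}\Big)\le1+\frac{p\,\one_{\ell(p)\mid k_1-k_2}}{(p-1)^2}.
\end{equation}
The product of the earlier factors is at most $\Theta_p^{-1}\ll\log p$. So $\E W_w^2$ increases by $O(\log p/(p\,\ell(p)))$ at $w=p$. By Lemma \ref{lem:orders}, the $i$th smallest order among any set of primes is at least $\sqrt i$, whence $\sum_{p\le u}1/\ell(p)\ll\sqrt u$. Summing dyadically, we obtain
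\[
\E(W-W_w)^2=\E W^2-\E W_w^2\ll w^{-1/2}\log w.
\]
Expand $g_j(tW)$ about $tW_w$. The linear term has mean zero and $g_j''$ is bounded on $[0,\infty)$, so the stated rate of convergence follows.

Finally, $\delta_j\le t^j\,\E W^j/j!$, which gives the upper bound for $\delta_j$. For the lower bound, let $j$ be large and let $\mathcal A$ be the event that $\ba_2=1$ and $\ba_p=0$ for $2<p\le j$. Then $\P(\mathcal A)\ge4^{-j}$ and $\E[W\mid\mathcal A]=\Theta_j^{-1}\ge\log j$. By \eqref{eq:Wmom}, $\E[W\one_{W>j}]\le j^{-j}\,\E W^{j+1}\le4^{-j}$. Hence
\[
j\,\P\big(\tfrac12\log j\le W\le j\big)\ge\P(\mathcal A)\big(\tfrac12\log j-1\big)\ge4^{-j},
\]
and so $\delta_j\ge j^{-1}4^{-j}e^{-tj}(\tfrac t2\log j)^j/j!$.
\end{proof}

\subsection{Sieving for Small Primes (Using Fourier Analysis)}
From now on $x$ is a large integer, and
\[
L=\lfloor t\log(x/2)\rfloor,\qquad y=L^{10}.
\]
Let $z$ be the least prime with $\Theta_z\le1/\log x$. By Mertens' theorem,
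\begin{equation}\label{eq:params}
z\ge\sqrt x,\qquad\Theta_z=\frac{1+O(1/z)}{\log x},\qquad L\Theta_z=t+O(1/L),\qquad\Theta_y^{-1}\asymp\log L.
\end{equation}
Let $S_w$ be the number of $k\le L$ that survive to level $w$. We study the discrepancy
\[
D=\frac{S_y}{L\Theta_y}-W_y.
\]

Let $T_w$ be the least common multiple of the numbers $p-1$ with $p\le w$. It is a period of $J_w$, so we may write $J_w(k)=\sum_\xi\widehat J_w(\xi)e(k\xi)$, where $\xi$ runs over the multiples of $1/T_w$ modulo $1$. We have $\widehat J_w(0)=W_w$ and $J_w^2=J_w/\Theta_w$. Therefore
\begin{equation}\label{eq:parseval}
D=\sum_\xi\widehat J_y(\xi)F(\xi),\qquad\sum_\xi|\widehat J_w(\xi)|^2=\frac{W_w}{\Theta_w}.
\end{equation}

\begin{lem}\label{lem:symmetry}
For every function $f$ on $[0,\infty)$, we have $\E[f(W_y)D]=0$ and
\[
L\,\E\big[f(W_y)D^2\big]=\sum_\xi\beta(q(\xi))\,\E\big[f(W_y)|\widehat J_y(\xi)|^2\big].
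\]
\end{lem}

\begin{proof}
Let $b\ge0$, and let $s\ge1$ be coprime to $T_y$. Replace $\ba_p$ by $2^b\ba_p^s$ for every odd $p\le y$. This permutes the residues modulo $p$, so it preserves the distribution of the sieve. The exponent $sk+b$ survives the new sieve exactly when $k$ survives the old one. Hence the random functions $k\mapsto J_y(sk+b)$ and $k\mapsto J_y(k)$ have the same law. They also have the same mean value $W_y$.

Taking $s=1$ and averaging over $b$, we see that $\E[f(W_y)\widehat J_y(\xi)]=0$ for $\xi\ne0$, and that $\E[f(W_y)\widehat J_y(\xi)\overline{\widehat J_y(\xi')}]=0$ for $\xi\ne\xi'$. Varying $s$, we see that $\E[f(W_y)|\widehat J_y(\xi)|^2]$ depends only on $q(\xi)$. Both claims now follow from \eqref{eq:parseval} and the definition of $\beta$.
\end{proof}

\begin{lem}\label{lem:fourth}
We have $\E D^4\ll(\log L)^{19}/L^2$.
\end{lem}

\begin{proof}
For $k\bmod T_y$, put $\alpha(k)=L^{-1}|\{k'\le L:k'\equiv k\}|-1/T_y$. Then $D=\sum_k\alpha(k)J_y(k)$, and $\sum_k\alpha(k)e(k\xi)=F(\xi)$ whenever $T_y\xi\in\Z$. By \eqref{eq:Sw},
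\[
\E D^4=\sum_{k_1,\dots,k_4\bmod T_y}\alpha(k_1)\cdots\alpha(k_4)\,\fS_y(\bk).
\]
We have $\nu_p(\bk)=\sum_{i=1}^4\prod_{h<i}(1-\one_{\ell(p)\mid k_h-k_i})$. So the factor at $p$ in $\fS_y(\bk)$ is a polynomial in these six indicators, whose coefficients have absolute sum at most $(1-1/p)^{-4}(1+15/p)$. Multiplying over $p\le y$, we write $\fS_y(\bk)$ as a linear combination of functions
\[
\prod_{h<i}\one_{q_{hi}\mid k_h-k_i}\qquad(q_{hi}\mid T_y),
\]
with coefficients of absolute sum $O((\log L)^{19})$.

Fix one such function. Let the $\eta_{hi}$ be independent, with $\eta_{hi}$ uniform on the multiples of $1/q_{hi}$ modulo $1$. Then $\one_{q_{hi}\mid k_h-k_i}=\E\,e((k_h-k_i)\eta_{hi})$, so
\[
\sum_{\bk}\alpha(k_1)\cdots\alpha(k_4)\prod_{h<i}\one_{q_{hi}\mid k_h-k_i}=\E\prod_{i=1}^4F(\xi_i),\qquad\xi_i=\sum_{h>i}\eta_{ih}-\sum_{h<i}\eta_{hi}.
\]
Each $\xi_i$ is uniform on a finite subgroup of $\mathbb Q/\Z$, so $\E|F(\xi_i)|^2\le1/L$ by \eqref{eq:fejer}. Each $\eta_{hi}$ occurs in two of the $\xi_i$. By Lemma \ref{lem:finner}, the last expectation has modulus at most $L^{-2}$.
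\end{proof}

\subsection{Sieving for Large Primes (Using a Coupling)}

\begin{lem}\label{lem:large}
Put $\theta=\Theta_z/\Theta_y\asymp(\log L)/L$ and $\lambda=\theta S_y$. For every fixed $j\ge0$,
\[
\P(S_z=j\mid\cF_y)=g_j(\lambda)-\tfrac12\theta\lambda g_j''(\lambda)+O(\theta^2).
\]
\end{lem}

\begin{proof}
For $y<p\le z$, compare the set of $k\le L$ removed by $p$ with a random set that contains each $k\le L$ independently with probability $1/p$. If $\ell(p)\ge L$, the first set equals any given singleton with probability $1/p$ and is otherwise empty. The two laws then differ by $O(L^2/p^2)$ in total variation. There are at most $L^2$ other primes, and for these both sets are empty with probability at least $1-L/p$. Summing over $p$, we find that the conditional law of $S_z$ is within $O(L^3/y)=O(L^{-7})$ of the binomial law with parameters $S_y$ and $\theta$.

The binomial probability of $j$ is the coefficient of $u^j$ in $(1-\theta v)^{S_y}$, where $v=1-u$. On the circle $|u|=1/2$ we have $\Re v\ge1/2$. Hence, uniformly in $\lambda\ge0$,
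\[
(1-\theta v)^{S_y}=\exp\big(-\lambda v-\tfrac12\theta\lambda v^2+O(\theta^2\lambda)\big)=e^{-\lambda v}\big(1-\tfrac12\theta\lambda v^2\big)+O(\theta^2).
\]
The coefficients of $u^j$ in $e^{-\lambda v}$ and $v^2e^{-\lambda v}$ are $g_j(\lambda)$ and $g_j''(\lambda)$. Cauchy's estimate completes the proof.
\end{proof}

\begin{coro}\label{cor:expansion}
For every fixed $j\ge0$,
\begin{equation}\label{eq:expansion}
\P(S_z=j)=\delta_j+\frac{t^2}2\,\E\Big[g_j''(tW_y)\Big(D^2-\frac{W_y}{L\Theta_y}\Big)\Big]+O\Big(\frac1L\Big).
\end{equation}
In particular, $\P(S_z=j)\to\delta_j$ as $x\to\infty$.
\end{coro}

\begin{proof}
We take expectations in Lemma \ref{lem:large}, where $\lambda=L\Theta_z(W_y+D)$. The functions $g_j(\lambda)$ and $\lambda g_j''(\lambda)$ are bounded on $[0,\infty)$, as are all their derivatives. Since $W_y+D$ is non-negative with mean $1$, replacing $L\Theta_z$ by $t$ costs $O(1/L)$. By Taylor's theorem and Lemma \ref{lem:symmetry},
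\[
\E\,g_j(tW_y+tD)=\delta_j(y)+\frac{t^2}2\E\big[g_j''(tW_y)D^2\big]+O(\E|D|^3).
\]
Since $\theta=(t+O(1/L))/(L\Theta_y)$, we also have
\[
\theta\,\E\big[\lambda g_j''(\lambda)\big]=\frac{t^2}{L\Theta_y}\E\big[W_yg_j''(tW_y)\big]+O\big(\theta(\E|D|+1/L)\big).
\]
Both error terms are $O(1/L)$ by Lemma \ref{lem:fourth} and H\"older's inequality, and $\delta_j(y)=\delta_j+O(1/L)$ by Proposition \ref{prop:model}. This proves \eqref{eq:expansion}. The expectation there tends to zero by Lemma \ref{lem:fourth} and \eqref{eq:params}.
\end{proof}

\section{Endgame: Part-1 (The Main Term)}\label{sec:end1}

The next lemma is the only place where the Hardy--Littlewood hypotheses are used.

\begin{lem}\label{lem:transfer}
Fix $j\ge0$. The difference $N_j(x)/x-\P(S_z=j)$ is $o(1)$ under $\HL$, and is $O(1/\log x)$ under $\HL^*$.
\end{lem}

\begin{proof}
Choose $n$ uniformly from $\{1,\dots,x\}$, and let $U$ be the number of $k\le L$ for which $n-2^k$ is prime. Since $2^{L+2}>x$, we have $r(n)=U$ unless $n-2^{L+1}$ is prime. Thus
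\[
N_j(x)/x=\P(U=j)+O(1/\log x).
\]

Let $1\le m\le\log\log x$. Given $L\ge k_1>\dots>k_m\ge1$, put $u=x-2^{k_1}$ and $\cH=\{2^{k_1}-2^{k_i}:1\le i\le m\}$. Then $x/2\le u\le x$ and $\cH\subset[0,u]$. Summing over all such $\bk$, we have
\[
\E\binom Um=\sum_{\bk}\frac{\pi(u;\cH)}x,\qquad\E\binom{S_z}m=\sum_{\bk}\Theta_z^m\,\fS_z(\bk).
\]
The set $\cH$ occupies $\nu_p(\bk)$ classes modulo $p$, and $\nu_p(\bk)=m$ for all but at most $L^2$ primes. Hence $\fS(\cH)=\fS_z(\bk)(1+O(L^3/z))$. Write $\varepsilon_m^*=\sup_{x/2\le u\le x}\varepsilon_m(u)$. By \eqref{eq:params},
\[
\frac{\pi(u;\cH)}x-\Theta_z^m\,\fS_z(\bk)\ll\frac{1+\fS_z(\bk)}{\log^mx}\Big(\varepsilon_m^*+\frac m{\log x}+\frac{2^{k_1}}x\Big).
\]
Sum first over $k_2>\dots>k_m$, using Lemma \ref{lem:moments}, and then over $k_1$, using $L\le2\log x$ and $\sum_{k_1\le L}2^{k_1}\le x$. With $M_m=(2C\log3m)^{m-1}/(m-1)!$, we obtain
\[
\E\binom{S_z}m\ll M_m,\qquad\E\binom Um-\E\binom{S_z}m\ll M_m\Big(\varepsilon_m^*+\frac m{\log x}\Big).
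\]
By Lemma \ref{lem:brun}, for $j<K\le\log\log x$,
\[
\P(U=j)-\P(S_z=j)\ll\sum_{m\le K}2^mM_m\Big(\varepsilon_m^*+\frac m{\log x}\Big)+2^KM_K.
\]
Here $M_m=\exp(-(1+o(1))m\log m)$ as $m\to\infty$. Under $\HL$, let $x\to\infty$ and then $K\to\infty$. Under $\HL^*$, take $K=\lfloor\frac12\log\log x\rfloor$. Then $2^KM_K\ll1/\log x$, and the sum is $O(1/\log x)$ because $\sum_m2^m(A^m+m)M_m$ converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
By Lemma \ref{lem:transfer} and Corollary \ref{cor:expansion}, $N_j(x)/x\to\delta_j$. Conjecture \ref{conj} follows because $R(x)=x-N_0(x)$.\qed

\section{Endgame: Part-2 (The Secondary Term)}\label{sec:end2}

It remains to evaluate the expectation in \eqref{eq:expansion}. We first describe the Fourier spectrum of $J_y$ by means of auxiliary random variables, independent of the sieve.

Let $\bd$ be a random squarefree product of primes $p\le y$, in which each $p$ occurs independently with probability $1/(p-1)$. Let the $b_p$ be independent of $\bd$ and of each other, with $b_p$ uniform modulo $\ell(p)$. Put
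\[
\bxi=\sum_{p\mid\bd}\frac{b_p}{\ell(p)}\bmod1,\qquad\bq=q(\bxi).
\]
Given $\bd$, the variable $\bxi$ is uniform on the multiples of $1/\ell(\bd)$. In particular $\bq\mid\ell(\bd)$. The left side of \eqref{eq:pair} shows that $\E[J_y(k)J_y(k')]=\Theta_y^{-1}\E\,e((k-k')\bxi)$, and so
\begin{equation}\label{eq:spectrum}
\E|\widehat J_y(\xi)|^2=\Theta_y^{-1}\,\P(\bxi=\xi).
\end{equation}
For $2\le w\le y$, let $\bxi_{>w}$ be the part of $\bxi$ that comes from the primes $p>w$. Averaging over these primes only, we find in the same way that
\[
\E[J_y(k)J_y(k')\mid\cF_w]=J_w(k)J_w(k')\frac{\Theta_w}{\Theta_y}\,\E\,e((k-k')\bxi_{>w}),
\]
and therefore
\begin{equation}\label{eq:condspectrum}
\E\big[|\widehat J_y(\xi)|^2\mid\cF_w\big]=\frac{\Theta_w}{\Theta_y}\sum_{\xi'}|\widehat J_w(\xi')|^2\,\P(\xi'+\bxi_{>w}=\xi).
\end{equation}

If $d$ is odd, squarefree and has no prime factor above $y$, then
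\begin{equation}\label{eq:lawd}
\Theta_y^{-1}\,\P(\bd=2d)=C_2\big(1+O(1/y)\big)\prod_{p\mid d}\frac1{p-2}.
\end{equation}
By Lemma \ref{lem:orders}, omitting the $d$ with a prime factor above $y$ changes $\cE(\log x)$ by a factor $1+O(L^2/y)$. Hence
\begin{equation}\label{eq:Eprob}
\Theta_y^{-1}\,\P\big(\ell(\bd)\le\log x\big)=\cE(\log x)+o(1).
\end{equation}

The weight $\beta(q)$ is irregular when $q$ is close to $L$. The next lemma shows that this range carries little of the spectrum.

\begin{lem}[Anti-concentration of the order]\label{lem:anti}
Let $\rho=\sqrt{\log L}$. There is an absolute constant $c>0$ such that, with probability $1-O((\log L)^{-c})$, we have $\tau(\bq)\le e^\rho$ and
\[
\text{either}\quad\ell(\bd)\le Le^{-2\rho}\quad\text{or}\quad\bq\ge Le^{2\rho}.
\]
\end{lem}

\begin{proof}
We compare $\log\bq$ with $Y=\sum_{p\mid\bd}\log\ell(p)$, which is a sum of independent variables. In this proof $v$ runs over prime powers up to $y$. Let $n_v$ be the number of $p\mid\bd$ with $v\mid\ell(p)$. Such primes satisfy $p\equiv1\pmod v$. By the Brun--Titchmarsh inequality and independence,
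\[
\E n_v\le\sum_{\substack{p\le y\\p\equiv1\ (v)}}\frac1{p-1}\ll\frac{\log\log L}v,\qquad\E\binom{n_v}2\le(\E n_v)^2.
\]
Given $\bd$, a prime power $v\mid\ell(\bd)$ divides $\ell(\bd)/\bq$ with probability $1/v$. Consequently,
\begin{align*}
\E\big[Y-\log\ell(\bd)\big]&=\sum_v\Lambda(v)\,\E\max\{n_v-1,0\}\le\sum_v\Lambda(v)\,\E\binom{n_v}2\ll(\log\log L)^2,\\
\E\log\frac{\ell(\bd)}{\bq}&\le\sum_v\frac{\Lambda(v)}v\,\E n_v\ll\log\log L,\\
\E\log\tau(\bq)&\le\E\,\Omega(\ell(\bd))\le\sum_v\E n_v\ll(\log\log L)^2.
\end{align*}
By Markov's inequality, outside an event of probability $O((\log\log L)^2/\rho)$ we have
\begin{equation}\label{eq:Y}
Y-\rho\le\log\bq\le\log\ell(\bd)\le Y,\qquad\tau(\bq)\le e^\rho.
\end{equation}
It remains to show that $\P(|Y-\log L|\le3\rho)\ll(\log L)^{-c}$.

Let $I$ be the set of integers $i$ with $100\rho\le10^i\le\log L$, so that $|I|\gg\log\log L$. For $i\in I$ put
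\[
\mathcal B_i=\{p:10^i<\log p\le2\cdot10^i,\ \ell(p)\ge p^{1/3}\}.
\]
These are disjoint sets of primes below $y$. By Lemma \ref{lem:orders}, at most $u^{2/3}$ primes $p\le u$ have $\ell(p)<p^{1/3}$. Hence $\sum_{p\in\mathcal B_i}1/(p-1)=\log2+o(1)$, uniformly in $i$. The probabilities that $\bd$ has no prime factor in $\mathcal B_i$, and exactly one, tend to $\frac12$ and $\frac12\log2$. Both exceed $\frac14$.

The contribution of $\mathcal B_i$ to $Y$ can therefore be generated as follows, independently for each $i$. With probability $\frac12$ we call $i$ \emph{active}. The contribution is then $\epsilon_iu_i$, where $\epsilon_i$ is uniform on $\{0,1\}$ and $u_i\in[10^i/3,2\cdot10^i]$ is independent of $\epsilon_i$. If $i$ is not active, the contribution is drawn from the remaining part of its law.

Condition on everything except the $\epsilon_i$ with $i$ active. Take two different choices of these bits, and let $i$ be the largest index at which they differ. The two values of $Y$ differ by at least
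\[
\frac{10^i}3-\sum_{h<i}2\cdot10^h\ge\frac{10^i}9>6\rho.
\]
So at most one choice gives $|Y-\log L|\le3\rho$. Averaging over the set of active indices bounds the probability of this event by $(3/4)^{|I|}\ll(\log L)^{-c}$.
\end{proof}

\begin{lem}[Weighted variance]\label{lem:variance}
Let $f$ be a fixed bounded Lipschitz function on $[0,\infty)$. Then
\[
\E\Big[f(W_y)\Big(LD^2-\frac{W_y}{\Theta_y}\Big)\Big]=-\E[Wf(W)]\,\cE(\log x)+o(\log L).
\]
\end{lem}

\begin{proof}
Implied constants here may depend on $f$. Put $Z=\sum_{q(\xi)\le L}|\widehat J_y(\xi)|^2$. By Lemma \ref{lem:symmetry}, \eqref{eq:parseval} and \eqref{eq:spectrum}, the left side equals
\[
\sum_\xi\big(\beta(q(\xi))-1\big)\E\big[f(W_y)|\widehat J_y(\xi)|^2\big]=-\E[f(W_y)Z]+O\Big(\Theta_y^{-1}\,\E\big|\beta(\bq)-\one_{\bq>L}\big|\Big).
\]
Suppose that the event in Lemma \ref{lem:anti} holds. We use \eqref{eq:beta} and the bound $q/\varphi(q)\ll\log\log3q$. In the first alternative, $\beta(\bq)\ll e^{-2\rho}\log\log L$. In the second, $\beta(\bq)-1\ll e^{-\rho}\log\log L$. The complementary event contributes $O((\log L)^{-c}\log\log L)$ to the last expectation. The error term above is therefore $o(\log L)$.

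Now fix $w\ge2$. Since $0\le Z\le W_y/\Theta_y$, the Cauchy--Schwarz inequality and the martingale property give
\begin{equation}\label{eq:fixw}
\E[f(W_y)Z]=\E[f(W_w)Z]+O\Big(\big(\E(W-W_w)^2\big)^{1/2}\log L\Big).
\end{equation}
By \eqref{eq:condspectrum},
\[
\E[Z\mid\cF_w]=\frac{\Theta_w}{\Theta_y}\sum_{\xi'}|\widehat J_w(\xi')|^2\,\P\big(q(\xi'+\bxi_{>w})\le L\big).
\]
The fraction $\xi'+\bxi_{>w}$ differs from $\bxi$ by a multiple of $1/T_w$, so its denominator lies between $\bq/T_w$ and $\bq T_w$. As $w$ is fixed and $\log x\asymp L$, Lemma \ref{lem:anti} shows that each probability in the sum is $\P(\ell(\bd)\le\log x)+o(1)$. By \eqref{eq:parseval} and \eqref{eq:Eprob},
\[
\E[Z\mid\cF_w]=W_w\big(\cE(\log x)+o(\log L)\big).
\]
Hence $\E[f(W_w)Z]=\E[W_wf(W_w)]\,\cE(\log x)+o(\log L)$ for every fixed $w$. Insert this in \eqref{eq:fixw}, divide by $\log L$, and let first $x$ and then $w$ tend to infinity. Since $W_w\to W$ in mean square and $\cE(\log x)\ll\log L$, the lemma follows.
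\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
Combine Lemma \ref{lem:transfer}, Corollary \ref{cor:expansion}, and Lemma \ref{lem:variance} with $f(u)=g_j''(tu)$. Since $t/L\sim1/\log x$ and $\cE(\log x)\asymp\log L$, we obtain
\[
\frac{N_j(x)}x=\delta_j-\frac12\Big(\E\big[tWg_j''(tW)\big]+o(1)\Big)\frac{\cE(\log x)}{\log x}.
\]
Set $g_i=0$ for $i<0$. Then $g_j''=g_j-2g_{j-1}+g_{j-2}$ and $\lambda g_i(\lambda)=(i+1)g_{i+1}(\lambda)$, so
\[
\E\big[tWg_j''(tW)\big]=(j+1)\delta_{j+1}-2j\delta_j+(j-1)\delta_{j-1}.
\]
This proves \eqref{eq:mainj}. The case $j=0$ gives \eqref{eq:main}, and $\delta_1>0$ by Proposition \ref{prop:model}.\qed

\section{Concluding remarks and further questions}\label{sec:concl}

The constant in front of $\log\log x/\log x$ depends on how often $2$ has small order. Since $\ell(d)\le d$, a standard mean value estimate gives
\[
\cE(V)\ge C_2\sum_{d\le V,\ d\text{ odd}}\mu^2(d)\prod_{p\mid d}\frac1{p-2}\sim\log V.
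\]
Under the Riemann hypothesis for Dedekind zeta functions, $\ell(p)=p^{1-o(1)}$ for almost all primes \cite{EM}. In that case $\E[\log\bd-Y]=o(\log L)$, and \eqref{eq:Y} gives $\ell(\bd)=\bd L^{o(1)}$ with probability $1-o(1)$. By \eqref{eq:lawd} and \eqref{eq:Eprob}, it follows that $\cE(\log x)\sim\log\log x$. With this further hypothesis, \eqref{eq:main} becomes
\[
R(x)-(1-\delta_0)x\sim\frac{\delta_1}2\cdot\frac{x\log\log x}{\log x}.
\]

\medskip
The main remaining problem is to remove the Hardy--Littlewood hypothesis. Any proof of the full limit law must establish part of it. Erd\H{o}s \cite{Erd} proved that $\sum_{n\le x}r(n)^m\ll_mx$ for every $m$. So the conclusion of Theorem \ref{thm:limit} implies that
\[
\sum_{n\le x}\binom{r(n)}m\sim\frac{t^m\,\E W^m}{m!}\,x
\]
for every $m$, which is the prime tuples asymptotic on average over shifts by powers of two. This argument does not apply to Conjecture \ref{conj} on its own, and we do not know whether the existence of the density can be reached by a weaker input.

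\end{document}
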